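\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\pos}{pos}
\newcommand{\tExt}{\widehat{\Ext}{}}
\newcommand{\coh}{{\rm H}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\fr}{{\mathfrak r}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\V}{{\mathcal V}}
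\newcommand{\W}{{\mathcal W}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\kos}{/\!\!/}
\newcommand{\StMod}{\mathsf{StMod}}
\newcommand{\stmod}{\mathsf{stmod}}

\title[Tensor ideals for abelian extensions]
{Support varieties and tensor ideals for abelian extensions of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benson and Witherspoon classified the left, right, and two-sided ideals
in the stable module category of a smash coproduct $kG\ot k[L]$, for a
finite $p$-group $G$ and a finite group $L$. We extend this to abelian
extensions built from arbitrary finite group schemes $G$ and $L$ and
arbitrary cocycles, provided that $G$ acts on the identity component of
$L$ through a linearly reductive quotient. All central extensions of
cocommutative Hopf algebras are included. We also obtain a tensor product
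formula for supports, and the Nakano--Vashaw--Yakimov conjecture for these
algebras. An example of dimension $p^3$ shows that the proviso cannot be
dropped.
\end{abstract}

\maketitle

\section{Introduction}

Cohomology classifies the tensor ideal localising subcategories of the
stable module category of a finite group \cite{BIK3}, and more generally
of a finite group scheme \cite{BIKP}. Once the tensor product is
noncommutative there are three kinds of ideal. Benson and Witherspoon
\cite{BW} classified all three for the smash coproduct $kG\ot k[L]$,
where a finite group $L$ acts on a finite $p$-group $G$.

Their construction has been developed in several directions.
Plavnik and Witherspoon \cite{PW} allowed other Hopf algebras in place of
$kG$. Nakano, Vashaw and Yakimov \cite{NVY1,NVY2} classified the thick
two-sided ideals for all finite groups $G$, and conjectured an answer for
every finite tensor category. Spectra and stratification for crossed
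products by discrete groups are treated in \cite{HV,NVY3}. Negron and
Pevtsova \cite{NP} classified the thick ideals for the coordinate ring
of a finite group scheme. In these results the group that acts is
discrete, and the module category is a product of copies of one that is
already understood.

In this paper we allow both $G$ and $L$ to be finite group schemes, and
we allow both the product and the coproduct to be twisted by cocycles.
The algebra $A$ may then be a nontrivial deformation of $kG$ over a
nonreduced base. Write $\V_A=\Proj\coh^*(A,k)$. Under the condition
$(*)$ below, we prove the following.

\begin{itemize}
\item The left ideal localising subcategories of $\StMod(A)$ correspond
to the subsets of $\V_A$, and so do the right ideal ones.
\item The two-sided ones correspond to the subsets of $\Proj C$, where
$C$ is the ring of cohomology classes whose left and right actions agree
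on simple modules.
\item Every module has a two-sided support, which is a relation on $\V_A$.
The support of $M\ot N$ is the composite of those of $M$ and $N$.
\item The conjecture of \cite{NVY2} holds for $A$: the Balmer spectrum
of $\stmod(A)$ is $\Proj C$.
\end{itemize}

To be precise, let $k$ be algebraically closed of characteristic $p>0$.
All Hopf algebras are finite dimensional. An {\em abelian extension} is
a Hopf algebra $A$ with a commutative normal Hopf subalgebra $k[L]$ and
cocommutative quotient $A/k[L]^+A=kG$. The adjoint action of $A$ on
$k[L]$ factors through $kG$. Thus $G$ acts on the scheme $L$, fixing
the identity, and so it acts on the identity component $L^0$.
Our condition is:
\[ \text{$G$ acts on $L^0$ through a linearly reductive quotient.}\tag{$*$} \]
It holds whenever $k[L]$ is central, in particular for the smash coproduct
attached to any action of a finite group scheme $L$ on a finite group scheme
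$G$. It also holds whenever $L$ is a finite group.

The main theorem is Theorem~\ref{main}. One would like to have it for
every abelian extension, but Example~\ref{jordan} shows that its one-sided
parts are false in that generality, for every odd $p$. We do not decide
whether the two-sided part holds without $(*)$.

The essential case is that of a central extension. In
Section~\ref{central} we let modules for the untwisted algebra
$kG\ot k[L]$ act on $A$-modules. In Section~\ref{support} this gives a
group of translations of the lattice of thick left ideals, from which we
deduce minimality for finite dimensional modules at suitable closed
points. Section~\ref{localising} passes to arbitrary modules by applying
that result to bimodules.

\section{Central extensions and a relative tensor product}\label{central}

We first reduce the structure of $A$ to a basic case. Call an abelian
extension a {\em local central extension} if $k[L]$ is local and central.
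We write $\mathcal S$ for the antipode.

\begin{lemma}\label{structure}
Suppose that $A$ satisfies $(*)$. There is a central idempotent $e$
such that $A_0=Ae$ is a quotient Hopf algebra of $A$, and $A_0$ has a
normal Hopf subalgebra $A_1$ which is a local central extension, with
quotient $kQ$ for a linearly reductive finite group scheme $Q$.
\end{lemma}

\begin{proof}
The idempotent $e\in k[L]$ of $L^0$ is invariant under the adjoint action,
hence central, and $1-e$ generates a Hopf ideal. So $A_0$ is an abelian
extension with kernel $R=k[L^0]$ and quotient $kG$. Let $Q$ be the
quotient of $G$ that acts faithfully on $R$, and put
\[ A_1=\{a\in A_0\mid \Delta(a)\text{ commutes with }R\ot 1\}. \]
This is a subalgebra containing $R$, and $\Delta(A_1)\subseteq A_1\ot A_0$.
If $a\in A_1$ then $a$ commutes with $R$, so $\Delta(a)$ commutes with
$(R\ot1)\Delta(R)=R\ot R$. By symmetry we could have used $1\ot R$ in the
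definition. Hence also $\Delta(A_1)\subseteq A_0\ot A_1$, and $A_1$ is a
Hopf subalgebra in which $R$ is central. Its quotient by $R$ is its image
in $kG$, so it is a local central extension.

The condition defining $A_1$ is equivalent to
$\sum a_{(1)}\cdot r\ot a_{(2)}=r\ot a$ for all $r\in R$, where the dot is the
adjoint action. This identity passes to the tensor powers of the
$Q$-module $R$, whose sum is faithful over $kQ$. So $A_1$ is the algebra of
coinvariants of $A_0\to kQ$. Being a Hopf subalgebra, it is normal with
quotient $kQ$.
\end{proof}

We use $(*)$ only through the conclusion of this lemma. That conclusion is
inherited by $A^{\rm cop}$, by the tensor product of $A$ with a group
algebra, and by extensions of the field.

For the moment let $A$ be a local central extension. Then
\[ R=k[L]\cong k[z_1,\dots,z_n]/(z_1^{q_1},\dots,z_n^{q_n}) \]
with the $q_i>1$ powers of $p$. The algebra $A$ is free over $R$, and its
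simple modules are those of $kG$. Put $RG=kG\ot R$. The coproduct induces a
homomorphism of $R$-algebras
\[ \rho\colon A\to kG\ot A=RG\ot_RA. \]
So if $Y$ is an $RG$-module and $M$ is an $A$-module, then $Y\ot_RM$ is an
$A$-module. For a $kG$-module $W$, the module $(W\ot R)\ot_RM$ is the usual
tensor product $W\ot M$.

The $R$-invariants of $\Hom_k(M,N)$, for the action
$(af)(m)=\sum a_{(1)}f(\mathcal S(a_{(2)})m)$, form the $kG$-module $\Hom_R(M,N)$.
Multiplication by $R$ makes it an $RG$-module.

\begin{lemma}\label{swap}
Let $M,N,P$ be modules for a local central extension $A$, with $M$ free of
finite rank over $R$. For $Y$ and $W$ as above, there are natural
isomorphisms of vector spaces, $RG$-modules, and $A$-modules, respectively:
\begin{align*}
\Hom_A(Y\ot_RM,N)&\cong\Hom_{RG}(Y,\Hom_R(M,N)),\\
\Hom_R(M,W\ot N)&\cong W\ot\Hom_R(M,N),\\
\Hom_R(M,N)\ot_RP&\cong\Hom_R(M,P)\ot_RN.
\end{align*}
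\end{lemma}

\begin{proof}
By Schneider's normal basis theorem \cite{Sch}, there is a convolution
invertible colinear map $kG\to A$ inducing a bijection $R\ot kG\to A$.
Let $g\in kG\ot k[G]$ be the canonical element, and $u\in A\ot k[G]$ its
image. Then $u$ is a unit, $\rho(u)=g\ot u$, and the coefficients of $u$
span $A$ over $R$. So an $R$-linear map of $A$-modules is $A$-linear exactly
when it commutes with $u$ after extending scalars to $k[G]$. The same holds
for $RG$ and $g$.

Now $u$ acts on $Y\ot_RM$ as $g\ot u$. Since evaluation is $A$-linear,
$g$ acts on $\Hom_R(M,N)$ by $f\mapsto ufu^{-1}$. The first two
isomorphisms follow. On $N\ot_R\Hom_R(M,R)\ot_RP$, the element $u$ acts by
$u$ on each outer factor and by its inverse transpose in the middle.
Interchanging the outer factors gives the third.
\end{proof}

To define supports we need the condition (fg): $\coh^*(A,k)$ is a finitely
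generated algebra, and $\coh^*(A,M)$ is a finitely generated module over it
for each finite dimensional $M$. This holds for $kG$ by Friedlander and
Suslin \cite{FS}, and for split abelian extensions by \cite{Ne,AN}.
We check it in our setting by a version of Kudo's transgression argument.

\begin{lemma}\label{fg}
If $A$ satisfies $(*)$ then it satisfies {\rm (fg)}.
\end{lemma}

\begin{proof}
Suppose first that $A$ is a local central extension. Let $T$ be Tate's
resolution \cite{Ta} of $k$ over $R$. It has exterior variables $e_i$ of
degree one and divided power variables $y_i$ of degree two, with
$de_i=z_i$ and $dy_i=z_i^{q_i-1}e_i$. The algebra $D=k\ot_RT$ has zero
differential. Its graded dual $\coh^*(R,k)$ is finite over a polynomial
ring $k[\chi_1,\dots,\chi_n]$, where $\chi_i^m$ is dual to $y_i^{(m)}$ in
the monomial basis.

Let $P$ be a semifree resolution of $k$ over the differential graded algebra
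$A\ot_RT$. It is also a free resolution over $A$. The complex $F=k\ot_RP$ is
a module over $kG\ot D$, semifree over $D$. Its homology is free of rank one
over $D$, with trivial $G$-action. For a $kG$-module $W$ we have
$\coh^*(A,W)=\Ext^*_{kG}(F,W)$, whence a spectral sequence
\[ E_2=\coh^*(G,W)\ot\coh^*(R,k)\ \Longrightarrow\ \coh^*(A,W). \]

For a power $q$ of $p$, the monomials with all divided power exponents less
than $q$ span a subalgebra $D_q$ of $D$. The homology of $k\ot_{D_q}F$ is
$k\ot_{D_q}D$. This vanishes in degrees strictly between $0$ and $2q$, and
the functional $\chi_i^q$ factors through it. Take $W=k$ and compare the
spectral sequences of $F$ and $k\ot_{D_q}F$. We find that $\chi_i^q$
survives to $E_{2q+1}$, where its differential is represented by some
$c_{i,q}\in\coh^{2q+1}(G,k)$.

As $\coh^*(G,k)$ is Noetherian, for large $q$ the class $c_{i,q}$ lies in
the ideal generated by the $c_{i,q'}$ with $q'<q$. These are already zero
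in $E_{2q+1}$. So $\chi_i^q$ is the restriction of a class
$\zeta_i\in\coh^*(A,k)$. For simple $W$, the page $E_2$ is a Noetherian
module over $\coh^*(G,k)[\zeta_1,\dots,\zeta_n]$, and hence so is
$\coh^*(A,W)$. This proves (fg).

In general, Lemma~\ref{structure} gives
$\coh^*(A,M)=\coh^*(A_0,eM)=\coh^*(A_1,eM)^Q$. The ring of $Q$-invariants of
$\coh^*(A_1,k)$ is finitely generated, and $\coh^*(A_1,k)$ is finite over
it. So (fg) passes from $A_1$ to $A_0$ and $A$.
\end{proof}

\section{Supports of finite dimensional modules}\label{support}

We begin with some facts valid for any Hopf algebra $A$ satisfying (fg).
Let $H=H(A)$ be $\coh^*(A,k)$ if $p=2$, and its even part otherwise. Write
$V_A$ for the affine variety of $H$, and $\V_A=\Proj H$. If $\eta\in H$ has
degree two, the closed points of $\V_A$ not containing $\eta$ correspond
bijectively to the points of $V_A$ at which $\eta=1$. Let $S$ be the direct
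sum of the simple $A$-modules. A {\em left ideal} means a localising
subcategory of $\StMod(A)$ closed under tensoring on the left. The
analogous subcategories of $\stmod(A)$ are {\em thick left ideals}.

We let $\zeta\in H$ act on a module $M$ by $M\ot\zeta$. This action commutes
with tensoring on the left. It defines local cohomology functors
$\Gamma_\p$, Koszul objects $M\kos\mathfrak a$ in the thick subcategory
generated by $M$, and supports
$\V_A(M)=\{\p\in\V_A\mid\Gamma_\p M\ne0\}$, as in \cite{BIK1}. We have
$\Gamma_\p M\cong M\ot\kappa_\p$, where $\kappa_\p=\Gamma_\p k\neq0$. The
modules with support in $\{\p\}$ form a left ideal $\T_\p$, generated by
$\kappa_\p$. Ordinary and Tate cohomology agree after homogeneous
localisation at $\p\in\V_A$. We use the following from \cite{BIK1,BIK2}.

\begin{itemize}
\item[(S1)] $M$ generates the same localising subcategory as the modules
$\Gamma_\p M$ together. The support of $M\kos\mathfrak a$ is
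$\{\p\in\V_A(M)\mid\p\supseteq\mathfrak a\}$.
\item[(S2)] We have $\p\in\V_A(M)$ if and only if
$\Ext_A^*(S\kos\p,M)_\p\ne0$, if and only if $\Ext_A^*(B,M)_\p$ is nonzero
and $\p$-torsion for some finite dimensional $B$. If $\p$ is closed, then
$S\kos\p$ generates $\T_\p$ as a localising subcategory.
\item[(S3)] For finite dimensional $M$, the support is defined by the
annihilator of $\Ext_A^*(M,M)$, or of $\Ext^*_A(S,M)$, or of
$\Ext^*_A(M,S)$. We write $V(M)$ for the cone over it. Finite dimensional
modules with disjoint supports have no stable maps between them, and $M$
splits according to the connected components of its support.
\end{itemize}

\begin{lemma}\label{regular}
Let $\fP\subseteq\q$ be points of $\V_A$ with $(H/\fP)_\q$ regular. Suppose
that for some finite dimensional $B$, the module $\Ext_A^*(B,M)_\q$ is
nonzero and has a finite filtration with quotients free over $(H/\fP)_\q$.
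Then $\q\in\V_A(M)$.
\end{lemma}

\begin{proof}
Choose a homogeneous sequence $\mathbf b$ in $H$ mapping to a regular system
of parameters. It is regular on $\Ext_A^*(B,M)_\q$, with nonzero
$\q$-torsion quotient. Up to a shift, this quotient is
$\Ext_A^*(B\kos\mathbf b,M)_\q$. Now apply (S2).
\end{proof}

The next lemma is a connectedness principle, a counterpart of Carlson's
theorem \cite{Ca}. Two subcategories are {\em orthogonal} if there are no
nonzero maps between them in either direction.

\begin{lemma}\label{connected}
Let $\p$ be a closed point. Suppose that $\T_\p$ is generated by a family
of left ideals, each generated by finite dimensional modules, any two of
which are equal or orthogonal. Then each nonzero member of the family
equals $\T_\p$.
\end{lemma}

\begin{proof}
Each object of $\T_\p$ is the direct sum of an object in a given member and
an object in the left ideal generated by the other members. Since
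$\kappa_\p$ generates $\T_\p$, it is enough to prove that $\kappa_\p$ is
indecomposable.

Let $a_1,\dots,a_r$ be homogeneous generators of $\p$. Put $X_0=k$, and let
$X_i$ be the homotopy colimit over $m$ of the fibres of $a_i^m$ on $X_{i-1}$.
This is the local cohomology of $X_{i-1}$ along $a_i=0$; see \cite{BIK2}.
Put $N_i=\tExt^*_A(X_i,k_\p)$, so that $N_0=\coh^*(A,k)_\p$ and
$N_r=\tExt^*_A(\kappa_\p,\kappa_\p)$. If the $a_i$-power torsion of $N_{i-1}$
has bounded exponent, the Milnor sequence identifies $N_i$ with the
degreewise limit of the $N_{i-1}/a_i^mN_{i-1}$. Graded completions of $N_0$
are Noetherian, so inductively $N_i$ is the completion of $N_0$ at
$(a_1,\dots,a_i)$. Thus $N_r/\p N_r$ is a quotient of the graded local ring
$N_0$, and $\bigcap_m\p^mN_r=0$. So the only idempotents of $N_r$ in degree
zero are $0$ and $1$.
\end{proof}

We come to the main step.

\begin{prop}\label{thick}
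Let $A$ be a local central extension, and let $\q\in\V_A$ be a closed point.
Suppose that the inflation of some $\eta\in\coh^2(G,k)$ is not in $\q$. Then
every nonprojective finite dimensional module in $\T_\q$ generates $\T_\q$
as a left ideal.
\end{prop}

\begin{proof}
Let $\mathfrak x$ be the contraction of $\q$ to $H(kG)$, and let $x\in V_G$
be the corresponding point with $\eta(x)=1$. Let $\cC\subseteq\stmod(A)$
consist of the modules on which $\eta$ acts invertibly and $\mathfrak x$ acts
nilpotently. Here it does not matter on which side $H(kG)$ acts. Indeed the
two actions commute and agree on simple modules, so they differ by nilpotent
operators on any finite dimensional module. Modules in $\cC$ are free over
$R$, since $\eta$ restricts to zero on $R$. Their supports are finite, being
closed in $\V_A$ and contained in an affine open set.

Declare the $z_i$ to be primitive. This makes $R$ the group algebra of a
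commutative unipotent group scheme $U$, and $RG=k(G\times U)$. Define
$\cD\subseteq\stmod(RG)$ in the same way as $\cC$. For $M\in\cC$, the
functors $-\ot_RM$ and $\Hom_R(M,-)$ are exact and adjoint, so they preserve
projectives. They commute with tensoring by $kG$-modules, hence with the
action of $H(kG)$, and they induce functors between $\cD$ and $\cC$.
For $Y\in\cD$, the functor $Y\ot_R-$ is exact with exact right adjoint
$\Hom_R(Y,R)\ot_R-$, so it induces an endofunctor of $\cC$.

\smallskip
{\em Step 1: translations.}
The addition map $U\times U\to U$ makes $V_U$ an abelian group. For
$Y\in\cD$ consider the finite set
\[ \pos(Y)=\{\lambda\in V_U\mid(x,\lambda)\in V(Y)\subseteq V_G\times V_U\}. \]
Every singleton occurs, and by (S3) we have stably
$Y=\bigoplus_{\lambda\in\pos(Y)}Y_\lambda$ with $\pos(Y_\lambda)=\{\lambda\}$.
We claim that
\begin{equation}\label{sum}
\pos(Y\ot_RY')=\pos(Y)+\pos(Y').
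\end{equation}
(Compare the join formula of Dao and Sanders \cite{DS}.) By the tensor
product theorem for finite group schemes \cite{FP}, the variety of the
$G\times U\times U$-module $Y\ot Y'$ consists of the triples
$(y,\lambda,\lambda')$ with $(y,\lambda)\in V(Y)$ and
$(y,\lambda')\in V(Y')$. This module is free over the kernel of the addition
map. Its coinvariants under that kernel are $Y\ot_RY'$, and are isomorphic
to its invariants. Hence
\[ \Ext^*_{G\times U}(S,Y\ot_RY')\cong\Ext^*_{G\times U\times U}(S,Y\ot Y'), \]
compatibly with inflation, and \eqref{sum} follows.

Write $\la M\ra$ for the thick left ideal generated by $M$. For a thick left
ideal $I\subseteq\cC$ and $\lambda\in V_U$, choose $Y$ with
$\pos(Y)=\{\lambda\}$, and let $\tau_\lambda I$ be the thick left ideal
generated by $Y\ot_RI$. Thick tensor ideals for $G\times U$ are determined by
their supports \cite[Theorem~10.3]{BIKP}, and the simple $G\times U$-modules
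are $kG$-modules. So $\tau_\lambda I$ does not depend on $Y$. By \eqref{sum},
$\tau_\lambda\tau_\mu=\tau_{\lambda+\mu}$. For $\lambda=0$ we may take
$Y=(k\kos\mathfrak x)\ot R$. Then $Y\ot_RM$ is an iterated cone of nilpotent
operators on $M$, so it generates the same thick subcategory as $M$, and
$\tau_0I=I$. Thus $V_U$ acts by automorphisms on the lattice of thick left
ideals in $\cC$.

\smallskip
{\em Step 2: the translates of any nonzero thick left ideal generate $\cC$.}
Let $M,N\in\cC$ with $M\ne0$. The identity of $M$ gives a nonzero stable map
$R\to\End_R(M)$. Since $V(R)=V_G\times\{0\}$, we have $0\in\pos\End_R(M)$.
By Lemma~\ref{swap},
\[ N\in\tau_0\la N\ra\subseteq\la\End_R(M)\ot_RN\ra=\la\Hom_R(M,N)\ot_RM\ra, \]
and the last ideal is generated by translates of $\la M\ra$.

\smallskip
{\em Step 3: thick left ideals in $\cC$ with zero intersection are orthogonal.}
Suppose that there is a nonzero stable map $M\to N$ in $\cC$. As in Step~2,
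$\Hom_R(M,N)$ has a summand $Y$ with $\pos(Y)=\{0\}$. Put $M'=Y\ot_RM$, so
that $\la M'\ra=\la M\ra$, and let $f\colon M'\to N$ be evaluation. The
composite
\[ Y\longrightarrow\Hom_R(M,M')\xrightarrow{\ f_*\ }\Hom_R(M,N) \]
is the split inclusion. Apply $-\ot_RM$ and Lemma~\ref{swap}. With
$F=\End_R(M)$, we see that the identity of $M'$ factors through the map
\[ F\ot_Rf=\bigoplus_\mu F_\mu\ot_Rf. \]
Choose a nonprojective indecomposable summand $B$ of $M'$. Its stable
endomorphism ring is local, so some automorphism of $B$ factors through a
single $F_\mu\ot_Rf$. Thus $B$ is a summand of both $F_\mu\ot_RM'$ and
$F_\mu\ot_RN$, and $\tau_\mu\la M\ra\cap\tau_\mu\la N\ra\ne0$. Applying
$\tau_{-\mu}$ gives $\la M\ra\cap\la N\ra\ne0$.

\smallskip
{\em Step 4.}
Let $P\in\T_\q$ be finite dimensional and nonprojective, and put
$I=\la P\ra\subseteq\cC$. If $I\cap\tau_\lambda I\ne0$, then
$\tExt_A^*(S\ot Y\ot_RP,S\ot P)\ne0$ when $\pos(Y)=\{\lambda\}$. By
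Lemma~\ref{swap}, $\lambda$ then lies in the finite set $\pos\End_R(P)$.
So there is a maximal set $\Sigma\subseteq V_U$ containing $0$ with
\[ J=\bigcap_{\lambda\in\Sigma}\tau_\lambda I\ne0, \]
and $\Sigma$ is finite. If $J\cap\tau_\mu J\ne0$, maximality gives
$\Sigma+\mu\subseteq\Sigma$. Hence $\Sigma+\mu=\Sigma$ and $\tau_\mu J=J$.

By Steps~2 and~3, the translates of $J$ generate $\cC$ and are pairwise equal
or orthogonal. In particular $S\kos\q$ is a direct sum of objects of these
translates. Lemma~\ref{connected} therefore applies to the left ideals
generated by the $\tau_\mu J\cap\T_\q$. It shows that $J$, and hence $P$,
generates $\T_\q$.
\end{proof}

Here is what can go wrong without $(*)$.

\begin{example}\label{jordan}
Let $p$ be odd, and let $A$ be generated by $h,x,z$ with relations
\[ h^p=h,\quad x^p=z^p=0,\quad [h,x]=x,\quad[h,z]=z,\quad[x,z]=z^2. \]
Let $h$ and $z$ be primitive, and let $\Delta(x)=x\ot1+1\ot x+2z\ot h$. This
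is a Hopf algebra with basis the $p^3$ ordered monomials. Indeed it is the
co-opposite of the Hopf algebra $H^{*\rm op}$ attached to the restricted
Jordan plane in \cite[\S1.1]{AP}, with $h=-\zeta$, $x=v$, $z=-u/2$. It is a
split abelian extension with $k[L]=k[z]/(z^p)$, so it satisfies (fg) by
\cite{Ne,AN}. Its simple modules are the one dimensional modules $k_j$ on
which $h=j\in\mathbb F_p$.

For $a\in\mathbb F_p$, let $M_a=k[z]/(z^p)$ with $h\cdot z^i=iz^i$ and
$x\cdot z^i=(i+a)z^{i+1}$. Then $M_a\ot k_j\cong k_j\ot M_{a+2j}$. The module
$k_j\ot M_0$ is induced from the simple module $k_j$ of the subalgebra $B$
generated by $h$ and $x$. Now $M_a$ is projective over $B$ exactly when
$x^{p-1}M_a\ne0$, that is, when $a=1$. So $\tExt^*_A(S\ot M_0,M_a)$ vanishes
exactly when $a=1$. Taking $a=1$, and also taking $a=-1$ and tensoring on the
right with $k_{1/2}$, we get
\[ \tExt^*_A(S\ot M_0,M_1)=0,\qquad \tExt^*_A(S\ot M_1,M_0)\ne0. \]
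The second statement shows that the supports of $M_0$ and $M_1$ share a closed
point $\p$. The first, with (S2), shows that $S\kos\p$ is not in the left
ideal generated by $M_0$. So support does not classify the left ideals for
$A$, nor the right ideals for $A^{\rm cop}$.
\end{example}

\section{Ideal localising subcategories}\label{localising}

We now consider modules of arbitrary dimension. A left ideal is
{\em minimal} if each of its nonzero objects generates it.

\begin{prop}\label{closed}
If $A$ is a local central extension and $\p\in\V_A$ is closed, then $\T_\p$
is minimal.
\end{prop}

\begin{proof}
Let $M,N$ be nonzero objects of $\T_\p$. It suffices to find a finite
dimensional $W$ with $\tExt^*_A(W\ot M,N)\ne0$. For then Bousfield
localisation away from the left ideal generated by $M$ vanishes on $\T_\p$.

Let $Z$ be cyclic of order $p$, and $0\ne\eta\in\coh^2(Z,k)$. The Hopf
algebra $A'=A\ot A^{\rm op}\ot kZ$ is a local central extension, and
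Proposition~\ref{thick} applies at each closed point of $\V_{A'}$ not
containing $\eta$. Regard $A$-bimodules as $A'$-modules with trivial
$Z$-action, and let $\Lambda$ be the regular bimodule. For all $A$-modules
$M',N'$ we have
\begin{equation}\label{hh}
\Ext^*_{A'}(\Lambda,\Hom_k(M',N'))\cong\Ext^*_A(M',N')\ot\coh^*(Z,k).
\end{equation}
We show that the supports of $\Lambda$ and $X=\Hom_k(M,N)$ meet at such a point.

Let $P_0=S\kos\p$, and let $\nu$ be the Nakayama functor. By
Auslander--Reiten duality, $\tExt^{-i-1}_A(M',\nu P_0)$ is the dual of
$\tExt^i_A(P_0,M')$ for every $M'$. By (S2), $\nu P_0$ is therefore supported
at $\p$. The module $P=P_0\oplus\nu P_0$ satisfies
\[ \tExt^*_A(P,N)\ne0,\qquad\tExt^*_A(M,P)\ne0. \]
Put $P^\vee=\Hom_k(P,k)$, an $A^{\rm op}$-module. This duality respects tensor
products, so $P^\vee$ is also supported at a single closed point. Choose
homogeneous elements $\zeta\in H(A)$ and $\zeta'\in H(A^{\rm op})$ of positive
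degree acting as stable isomorphisms on $P$ and $P^\vee$ respectively. Put
$\theta=\zeta\zeta'\eta$. The bimodule $B=\Hom_k(P,P)$ has variety
$V(P)\times V(P^\vee)\times V_Z$, defined by a prime $\fP$ of $H(A')$. For the
triple grading, $(H(A')/\fP)[\theta^{-1}]$ is a graded field, namely a Laurent
polynomial ring in three variables.

The K\"unneth formula gives a triply graded isomorphism
\[ \Ext^*_{A'}(B,X)\cong\bigoplus_{i,j}
\Hom_k\bigl(\Tor_j^A(P^\vee,M),\Ext^i_A(P,N)\bigr)\ot\coh^*(Z,k). \]
In large degrees, $\zeta$ and $\zeta'$ act bijectively on these Ext and Tor
groups respectively. Both are nonzero in infinitely many degrees, since the
dual of $\Tor_j^A(P^\vee,M)$ is $\Ext_A^j(M,P)$. So
$\Ext^*_{A'}(B,X)[\theta^{-1}]\ne0$. Its $\fP$-adic filtration is finite, and
the quotients are triply graded, hence free over the graded field. By
Lemma~\ref{regular}, every closed point $\q\supseteq\fP$ with
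$\theta\notin\q$ lies in $\V_{A'}(X)$.

Next consider $\Ext^*_{A'}(\Lambda,B)\cong\Ext^*_A(P,P)\ot\coh^*(Z,k)$. It is
finitely generated and killed by a power of $\fP$. The cones of $\zeta$ on $P$
and of $\zeta'$ on $P^\vee$ are perfect complexes, so both elements act
bijectively on $\Ext_A^*(P,P)$ in large degrees. Thus $\theta$ does not act
nilpotently. Hence $\V_{A'}(\Lambda)$ contains a closed point
$\q\supseteq\fP$ with $\theta\notin\q$.

By Proposition~\ref{thick} applied to $\Lambda\kos\q$, the left ideal generated
by $\Lambda$ contains $\T_\q$. As $\q\in\V_{A'}(X)$, there is a simple
$A'$-module $T$ with $\Ext^*_{A'}(T\ot\Lambda,X)_\q\ne0$. The right adjoint of
$T\ot-$ is tensoring on the left with a simple bimodule, which has the form
$\Hom_k(W_1,W_2)$. Therefore
\[ \Ext^*_{A'}(\Lambda,\Hom_k(W_1\ot M,W_2\ot N))_\q\ne0. \]
Since $\zeta\notin\q$, formula \eqref{hh} gives
$\Ext^i_A(W_1\ot M,W_2\ot N)\ne0$ for some $i>0$. Moving $W_2$ to the first
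variable completes the proof.
\end{proof}

The last part of the next proof is a variant of the method of generic points
in \cite{BIKP}.

\begin{thm}\label{minimal}
If $A$ satisfies $(*)$, then $\T_\p$ is minimal for every $\p\in\V_A$.
\end{thm}

\begin{proof}
Suppose first that $\p$ is closed, and use the notation of
Lemma~\ref{structure}. We begin with $A_0$. Since $H(A_1)$ is finite over
$H(A_0)$, there are finitely many points $\q_i\in\V_{A_1}$ over $\p$, all
closed. Choose finite dimensional generators $B_i$ of the localising
subcategories $\T_{\q_i}$. Let $\Ind$ denote induction from $A_1$ to $A_0$,
and let $I_i$ be the localising subcategory generated by $\Ind B_i$. It lies
in $\T_\p$ by (S3), and is a left ideal because
$W\ot\Ind B_i\cong\Ind(W\ot B_i)$. Each $M\in\T_\p$ is a summand of
$kQ\ot M\cong\Ind(M|_{A_1})$, so the $I_i$ generate $\T_\p$.

If $\tExt^*_{A_0}(\Ind B_i,M)\ne0$, then $\q_i\in\V_{A_1}(M)$. By
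Proposition~\ref{closed} and (S1), $B_i$ is then in the left ideal generated by
$M|_{A_1}$. Since $\Ind(W\ot M|_{A_1})\cong\Ind(W)\ot M$, the left ideal
generated by $M$ contains $I_i$. It follows that each nonzero $I_i$ is minimal,
and that any two are equal or orthogonal. By Lemma~\ref{connected}, $\T_\p$ is
minimal for $A_0$.

Now let $M\ne0$ lie in $\T_\p$ for $A$. Then
$\tExt^*_A(k,S\ot M)\cong\tExt_A^*(S,M)\ne0$. So the summand $e(S\ot M)$ is a
nonprojective $A_0$-module supported at $\p$. The left ideal that it generates
contains $\kappa_\p$, and hence all of $\T_\p$.

For general $\p$ we use induction on the dimension $d$ of its closure, for all
algebraically closed fields at once. Let $d>0$ and $0\ne M\in\T_\p$. Let $K$ be
an algebraic closure of $k(t)$, and use a subscript $K$ for extension of
scalars. The ideal $\p_K$ of $H_K$ is prime. The nonzero module
$\Ext^*_A(S\kos\p,M)_\p$ has a finite filtration with quotients free over the
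graded field $(H/\p)_\p$. If $\q\in\V_{A_K}$ lies over $\p$, then
$(H_K/\p_K)_\q$ is regular, because $H/\p$ is generically smooth over $k$. So
$\q\in\V_{A_K}(M_K)$ by Lemma~\ref{regular}. If moreover $\q\ne\p_K$, its
closure has dimension less than $d$. By induction, the left ideal generated by
$M_K$ contains $\T_\q$.

Choose $a_0,a_1\in H$ of the same degree, with $a_0\notin\p$ and $s=a_1/a_0$
transcendental over $k$ modulo $\p$. The support of
$N=(\kappa_\p)_K\kos(a_1-ta_0)$ consists of points over $\p$ other than $\p_K$.
By (S1), $N$ is in the localising subcategory generated by $(S\ot M)_K$. So its
restriction to $A$ is in the left ideal generated by $M$.

The field $k(s)\subseteq H_\p$ acts on $\kappa_\p$. Up to a shift, the
restriction of $N$ is the cone of $s-t$ on
\[ \kappa_\p\ot_kK=\kappa_\p\ot_{k(s)}\bigl(k(s)\ot_kK\bigr). \]
On the $k(s)$-vector space $k(s)\ot_kK$, multiplication by $s-t$ is injective
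with cokernel $K$. The cone is therefore a nonempty direct sum of copies of
$\kappa_\p$. So $M$ generates $\T_\p$.
\end{proof}

From now on $A$ satisfies $(*)$. Letting $\zeta\in H$ act by $\zeta\ot M$
amounts to replacing $A$ by $A^{\rm cop}$, and gives a second support
$\V'_A(M)$. The objects $\kappa_\p$ are unchanged. Indeed, both sets of local
cohomology functors preserve the localising subcategory generated by $k$. There
they are determined by the $H$-modules $\tExt_A^*(k,-)$, on which the two
actions agree. Define the {\em two-sided support}
\[ \W_A(M)=\{(\p,\q)\mid\kappa_\p\ot M\ot\kappa_\q\ne0\}. \]
This is a relation on the set $\V_A$. By (S1), its first and second projections
are $\V'_A(M)$ and $\V_A(M)$.

\begin{thm}\label{tensor}
For all $A$-modules $M$ and $N$,
\[ \W_A(M\ot N)=\{(\p,\q)\mid(\p,\fr)\in\W_A(M)\text{ and }
(\fr,\q)\in\W_A(N)\text{ for some }\fr\}. \]
In particular, $M\ot N$ is projective if and only if
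$\V_A(M)\cap\V'_A(N)=\varnothing$.
\end{thm}

\begin{proof}
By (S1), $M\ot N\ne0$ if and only if $M\ot\kappa_\fr\ot N\ne0$ for some $\fr$.
The modules $X$ with $X\ot N=0$ form a left ideal. If $M\ot\kappa_\fr\ne0$,
then by Theorem~\ref{minimal} this ideal contains $M\ot\kappa_\fr$ exactly when
it contains $\kappa_\fr$. This proves the second assertion. Applying it to
$\kappa_\p\ot M$ and $N\ot\kappa_\q$ gives the first.
\end{proof}

Let $C\subseteq H$ be the subring spanned by the homogeneous $\zeta$ with
$\zeta\ot S=S\ot\zeta$ in $\Ext_A^*(S,S)$. Apart from nilpotent elements of odd
degree, this is the categorical centre of \cite{NVY2}.

\begin{prop}\label{centre}
The algebra $C$ is finitely generated, $H$ is finite over $C$, and
\[ \W_A(S)=\{(\p,\q)\mid\p\cap C=\q\cap C\}. \]
\end{prop}

\begin{proof}
The two actions combine to an action of $H\ot H$ on $\StMod(A)$. The kernel of
$H\ot H\to\Ext^*_A(S,S)$ defines a closed cone $\cR\subseteq V_A\times V_A$,
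finite over each factor by (fg). Apply the local-global principle (S1) to $S$,
for the action of $H\ot H$. On an object supported at a prime $\fP$ of
$H\ot H$, the functor $\kappa_\p\ot-\ot\kappa_\q$ is the identity if $\fP$
contracts to $\p$ and $\q$ in the two factors, and is zero otherwise. So
$(\p,\q)\in\W_A(S)$ exactly when some homogeneous prime of $\cR$ has these
contractions.

We claim that $\cR$ is an equivalence relation on $V_A$. It is reflexive since
$k$ is a summand of $S$. It is symmetric since duality permutes the simple
modules and interchanges the two actions. For transitivity, pass to $A\ot kZ$,
with $Z$ cyclic of order $p$. Its cone consists of the pairs $((v,c),(w,c))$
with $(v,w)\in\cR$ and $c\in V_Z$. So $(v,w)\in\cR$ if and only if the closed
points through $(v,1)$ and $(w,1)$ are related by $\W_{A\ot kZ}(S)$. The latter
relation contains the two-sided support of $S\ot S$, so it is transitive by
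Theorem~\ref{tensor}.

A theorem of Koll\'ar \cite{Ko} says that, in positive characteristic, a finite
set-theoretic equivalence relation on a scheme of finite type over a field has
a geometric quotient. This is a finite categorical quotient whose geometric
fibres are the equivalence classes. Here the quotient is affine, so it is
$\Spec C'$, where $C'\subseteq H_{\rm red}$ is the graded ring of functions
constant on the classes. The ring $C$ maps into $C'$. Conversely, if a
homogeneous $\zeta\in H$ maps into $C'$, then the commuting elements
$\zeta\ot S$ and $S\ot\zeta$ have nilpotent difference. So $\zeta^{p^m}\in C$
for large $m$. Thus $H$ is finite over $C$, the algebra $C$ is finitely
generated by the Artin--Tate lemma, and the geometric fibres of
$V_A\to\Spec C$ are the classes of $\cR$.

Suppose that $\p\cap C=\q\cap C$. Embed $H/\p$ and $H/\q$, compatibly on $C$,
in one algebraically closed field. This gives a point of $\cR$, and the largest
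homogeneous ideal contained in its prime ideal is a prime contracting to $\p$
and $\q$. So $(\p,\q)\in\W_A(S)$. The reverse inclusion follows from the
definition of $C$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be an abelian extension satisfying $(*)$. Then support gives inclusion
preserving bijections between:
\begin{itemize}
\item[\rm(i)] the left ideal localising subcategories of $\StMod(A)$ and the
subsets of $\V_A$;
\item[\rm(ii)] the right ideal localising subcategories of $\StMod(A)$ and the
subsets of $\V_A$;
\item[\rm(iii)] the two-sided ideal localising subcategories of $\StMod(A)$ and
the subsets of $\Proj C$.
\end{itemize}
A subset corresponds to the modules $M$ for which it contains, respectively,
$\V_A(M)$, $\V'_A(M)$, or the image of $\V_A(M)$ under the finite surjection
$\V_A\to\Proj C$.
\end{thm}

\begin{proof}
By (S1) and Theorem~\ref{minimal}, a left ideal containing $M$ contains $\T_\p$
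for all $\p\in\V_A(M)$. By (S1) again, it contains every module whose support
lies in the union of the supports of its objects. Every subset occurs, since
$\V_A(\kappa_\p)=\{\p\}$. This proves (i), and (ii) is (i) for $A^{\rm cop}$.

A left ideal is two-sided exactly when it is closed under $-\ot S$. By
Theorem~\ref{tensor} and Proposition~\ref{centre}, $\V_A(M\ot S)$ is the union
of the fibres of $\V_A\to\Proj C$ that meet $\V_A(M)$. So the two-sided ideals
correspond to unions of fibres, which is (iii).
\end{proof}

\begin{remark}
For the algebras of \cite{BW}, we have $\V_A=\V_G$ and $C=H(kG)^L$. The relation
$\W_A(M)$ consists of the pairs $({}^\ell\q,\q)$ with
${}^\ell\q\in\V_G(M_\ell)$, and we recover the classification given there.

For group schemes, orbits of $L$ no longer describe (iii). Take
$A=k[h,x,z]/(h^p-h,x^p,z^p)$, with $h,z$ primitive and
$\Delta(x)=x\ot1+1\ot x+z\ot h$. This is a smash coproduct with
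$G=\alpha_p\times\mu_p$ and $L=\alpha_p$. The modules $M_a=A/(h,x-az)$, for
$a\in k$, are supported at distinct points of $\V_A=\mathbb P^1$. If $k_1$ is
the simple module with $h=1$, then $M_a\ot k_1\cong k_1\ot M_{a+1}$. So the
points $a$ and $a+1$ are identified in $\Proj C$, although $L$ has only one point.
\end{remark}

Finally we record the consequences for $\stmod(A)$. A thick subcategory consists
of the compact objects in the localising subcategory it generates, and every
closed subset of $\V_A$ is the support of some $k\kos\mathfrak a$. So
Theorem~\ref{main} restricts to bijections between thick left, right, and
two-sided ideals and specialisation closed subsets of $\V_A$, $\V_A$, and
$\Proj C$. The product of two thick two-sided ideals corresponds to the
intersection of their subsets. This follows from Theorem~\ref{tensor}, since
$(\p,\p)\in\W_A(k\kos\p)$. Hence the prime ideals correspond to the points
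$\mathfrak c\in\Proj C$, the ideal attached to $\mathfrak c$ consisting of the
modules with no point of their support over $\mathfrak c$. This is a
homeomorphism, because the images of supports are exactly the closed subsets.
It is the comparison map of \cite{NVY2}, because $k\kos\zeta$ lies outside this
ideal exactly when $\zeta\in\mathfrak c$, for homogeneous $\zeta\in C$. Thus
both parts of \cite[Conjecture~E]{NVY2} hold for $A$.

\begin{thebibliography}{99}

\bibitem{AN} N.~Andruskiewitsch and S.~Natale, {\em On the finite generation of
the cohomology of abelian extensions of Hopf algebras}, arXiv:2407.05881.

\bibitem{AP} N.~Andruskiewitsch and H.~Pe\~na Pollastri, {\em On the restricted
Jordan plane in odd characteristic}, arXiv:2002.02514.

\bibitem{BIK1} D.~Benson, S.~B.~Iyengar, and H.~Krause, {\em Local cohomology and
support for triangulated categories}, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ 41 (2008).

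\bibitem{BIK2} D.~Benson, S.~B.~Iyengar, and H.~Krause, {\em Stratifying
triangulated categories}, J.\ Topol.\ 4 (2011).

\bibitem{BIK3} D.~Benson, S.~B.~Iyengar, and H.~Krause, {\em Stratifying modular
representations of finite groups}, Ann.\ of Math.\ 174 (2011).

\bibitem{BIKP} D.~Benson, S.~B.~Iyengar, H.~Krause, and J.~Pevtsova,
{\em Stratification for module categories of finite group schemes},
J.\ Amer.\ Math.\ Soc.\ 31 (2018).

\bibitem{BW} D.~Benson and S.~Witherspoon, {\em Examples of support varieties for
Hopf algebras with noncommutative tensor products}, Arch.\ Math.\ 102 (2014).

\bibitem{Ca} J.~F.~Carlson, {\em The variety of an indecomposable module is
connected}, Invent.\ Math.\ 77 (1984).

\bibitem{DS} H.~Dao and W.~T.~Sanders, {\em Cohomological support and the
geometric join}, Doc.\ Math.\ 22 (2017).

\bibitem{FP} E.~M.~Friedlander and J.~Pevtsova, {\em $\Pi$-supports for modules
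for finite group schemes}, Duke Math.\ J.\ 139 (2007).

\bibitem{FS} E.~M.~Friedlander and A.~Suslin, {\em Cohomology of finite group
schemes over a field}, Invent.\ Math.\ 127 (1997).

\bibitem{HV} H.~Huang and K.~B.~Vashaw, {\em Group actions on monoidal
triangulated categories and Balmer spectra}, arXiv:2311.18638.

\bibitem{Ko} J.~Koll\'ar, {\em Quotients by finite equivalence relations}, with an
appendix by C.~Raicu, in Current Developments in Algebraic Geometry, MSRI Publ.\ 59.

\bibitem{NVY1} D.~K.~Nakano, K.~B.~Vashaw, and M.~T.~Yakimov, {\em Noncommutative
tensor triangular geometry}, arXiv:1909.04304.

\bibitem{NVY2} D.~K.~Nakano, K.~B.~Vashaw, and M.~T.~Yakimov, {\em On the spectrum
and support theory of a finite tensor category}, arXiv:2112.11170.

\bibitem{NVY3} D.~K.~Nakano, K.~B.~Vashaw, and M.~T.~Yakimov, {\em The homological
spectrum for monoidal triangulated categories}, arXiv:2506.19946.

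\bibitem{Ne} C.~Negron, {\em Finite generation of cohomology for Drinfeld doubles
of finite group schemes}, arXiv:2005.14106.

\bibitem{NP} C.~Negron and J.~Pevtsova, {\em Hypersurface support and prime ideal
spectra for stable categories}, arXiv:2101.00141.

\bibitem{PW} J.~Y.~Plavnik and S.~Witherspoon, {\em Tensor products and support
varieties for some noncocommutative Hopf algebras}, Algebr.\ Represent.\ Theory 21 (2018).

\bibitem{Sch} H.-J.~Schneider, {\em Normal basis and transitivity of crossed
products for Hopf algebras}, J.\ Algebra 152 (1992).

\bibitem{Ta} J.~Tate, {\em Homology of Noetherian rings and local rings},
Illinois J.\ Math.\ 1 (1957).

\end{thebibliography}

\end{document}
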